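# Entanglement Entropy of Highly Excited States in the Quantum Lifshitz Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement entropy of number eigenstates of the quantum Lifshitz model with arbitrarily many excited modes. These states are not Gaussian. We prove that their von Neumann entropy is nevertheless given by the Gaussian formula for their covariance matrix, up to an explicit error. At bounded occupation the error is at most a constant times $\sum_\lambda w_\lambda^2\log(3/w_\lambda)$, where $w_\lambda$ is the weight of the excited mode $\lambda$ in the subsystem. The constant is independent of the lattice, the region and the number of excited modes, and the power of $w_\lambda$ is optimal. At finite energy density this determines the coefficient of the volume law as the subsystem fraction tends to zero. For almost every thermal eigenstate the coefficient is the thermodynamic entropy density. On the torus we prove that, at every subsystem fraction, a volume law holds if and only if a positive fraction of the modes is excited.

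## 1 Introduction

Entanglement distinguishes the ground state of a local Hamiltonian from the bulk of its spectrum. For a pure state and a division of space into regions $A$ and $B$, it is measured by

$$S_A=-\mathrm{Tr}\,\rho_A\log\rho_A ,$$

where $\rho_A$ is the reduced state on $A$. In ground states $S_A$ usually grows with the boundary of $A$ [1]. At finite energy density it is expected to grow with the volume, with the thermodynamic entropy density as coefficient. Much smaller entanglement is a signature of quantum scars [2].

States with a few quanta are well studied in conformal and free field theories [3,4], and rigorous bounds are known for singly excited oscillator lattices [5]. For free fermions one can go further, because the eigenstates are Gaussian [6]. Bosonic number states are not Gaussian, and much less is known when many modes are excited. Zhang [7] studies repeated occupation patterns in a chain. Barthel and Miao [8] point out that a direct computation for harmonic lattices has exponential cost, and they test thermal behavior numerically on squeezed Gaussian states in place of the eigenstates.

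The quantum Lifshitz model (QLM) [9] is a free boson in $2+1$ dimensions with dynamical exponent two, whose ground state entanglement is known in detail [10]. Two papers are closest to ours. Parker, Vasseur and Moore [11] express integer Rényi entropies of excited states through projected Green's functions. Angel-Ramelli [12] gives a replica formula for the von Neumann entropy with occupations $m_\lambda$ in finitely many modes, under an assumption on the classical fields, in terms of matrices of size $\prod_\lambda(m_\lambda+1)$. That paper finds an area law with a correction logarithmic in the occupation of a single mode. It asks whether such highly excited states are scars, whether they are the only ones, and how eigenstate thermalization works in the model. The formulas of [11] and [12] disagree for one quantum, as [12] reports, and we use neither.

Our main result controls the entropy uniformly in the number of excited modes. Let $S_A^G$ be the entropy of the Gaussian state with the same covariance matrix as the eigenstate. It is computed from single-particle matrices. Theorem 1 gives, for every lattice, region and set of occupations,

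$$0\le S_A^G-S_A\le C\sum_{m_\lambda\ge1} m_\lambda^4\,w_\lambda^2\log\frac{3m_\lambda}{w_\lambda},\tag{1}$$

together with a refinement for large occupations. Here $C$ is an absolute constant, and the weight $w_\lambda$ is built from the projected Green's functions of [11,12]. At bounded occupation the excess of $S^G_A$ over the ground state entropy is at least of first order in the weights, whereas the error is of second order up to a logarithm. We draw three consequences at finite energy density.

1. As the subsystem fraction tends to zero, $S_A$ is given to leading order by the Bose entropy of the one-body density matrix restricted to $A$ (Theorem 2).
2. In the same limit, almost every thermal eigenstate has the thermodynamic entropy density (Corollary 2).
3. On the torus, and at any fraction, the volume law fails exactly when the excited modes have zero density among all modes (Corollary 3).

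Inequality (1) is an entropic quantum central limit theorem. The quantum central limit theorem goes back to Cushen and Hudson [13]. It has been applied to local relaxation [14], and its rates are known for a fixed number of output modes [15,16]. Here the number of output modes is extensive. A classical result of this kind is due to Bubeck and Ganguly [17]. Our proof uses Lindeberg's replacement method [18], which was applied to classical information quantities in [19]. It also uses the mixing argument of Alicki, Fannes and Winter [20,21], applied one system at a time as in [22]. The new step is to show that each replacement can be charged to two auxiliary modes, with an amplitude of order $w_\lambda^2$.

Section 2 sets up the model. Section 3 treats the replacement of one mode. Section 4 proves the general bound and applies it to the square and the torus. Technical estimates are in the appendices.

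## 2 The quantum Lifshitz model and its excited states

We take a non-compact field on a finite lattice $\Lambda=A\sqcup B$, so that the Hilbert space factorizes exactly. The Hamiltonian is

$$H=\tfrac12\sum_{x\in\Lambda}\big[\pi_x^2+g^2(D\phi)_x^2\big],\qquad g>0,$$

where $D=-\Delta$ has boundary conditions that exclude a zero mode. Until Section 4.2 we only use that $D$ is real, symmetric and positive definite. Theorem 1 therefore covers every harmonic lattice with unit masses and a positive definite potential.

**Ground state.** The operators

$$a=\tfrac1{\sqrt2}\big[(gD)^{1/2}\phi+i(gD)^{-1/2}\pi\big]$$

annihilate the ground state $|0\rangle$, whose entanglement entropy we call $S_{GS}$.

We view $\mathbb C^\Lambda$ as a real Euclidean space with $\xi\cdot\eta=\mathrm{Re}\langle\xi,\eta\rangle$, and write $\mathrm{Tr}_{\mathbb R}$ for its real trace. On complex-linear Hermitian operators, $\mathrm{Tr}_{\mathbb R}=2\,\mathrm{Tr}$. We put

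$$R(\xi)=\sum_x(\bar\xi_xa_x+\xi_xa_x^\dagger),\qquad \chi_\rho(\xi)=\mathrm{Tr}\,\rho\,e^{iR(\xi)} .$$

**Excited states.** Choose an orthonormal eigenbasis $v_\lambda$ of $D$, real or complex. The label $\lambda$ denotes both the mode and its eigenvalue. By an *eigenstate* we mean a number state $|\mathbf m\rangle$ with $m_\lambda$ quanta in mode $\lambda$. Its excitation energy is $g\sum_\lambda\lambda m_\lambda$, and

$$\chi_{|\mathbf m\rangle}(\xi)=e^{-|\xi|^2/2}\prod_\lambda\mathcal L_{m_\lambda}\big(|\langle v_\lambda,\xi\rangle|^2\big),\tag{2}$$

where $\mathcal L_m$ is the Laguerre polynomial. Set

$$N=\sum_\lambda m_\lambda|v_\lambda\rangle\langle v_\lambda|,\qquad\Gamma=1+2N .$$

Then $\langle R(\xi)^2\rangle=\xi\cdot\Gamma\xi$.

Replacing each $\mathcal L_m(x)$ in (2) by $e^{-mx}$ makes each mode thermal with mean occupation $m_\lambda$. The resulting Gaussian state $\rho^G$ has the same first and second moments as $|\mathbf m\rangle$. Its entropy on $A$ is $S_A^G=\sum_jh(\nu_j-\frac12)$, where $\nu_j$ are the symplectic eigenvalues of the restricted covariance matrix and

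$$h(x)=(1+x)\log(1+x)-x\log x .$$

For real modes, the $4\nu_j^2$ are the eigenvalues of $(D^{-1}\Gamma)_{AA}(D\Gamma)_{AA}$. Gaussian states maximize entropy at fixed covariance [23], so $S_A\le S^G_A$. The difference is the relative entropy of $\rho_A$ with respect to $\rho_A^G$.

**Weights.** The operator $R(\xi)$ acts only on $A$ exactly when $\xi$ lies in

$$\mathcal K_A=D^{-1/2}\mathbb R^A+iD^{1/2}\mathbb R^A .$$

Thus $\rho_A$ is determined by the restriction of $\chi_\rho$ to $\mathcal K_A$. Let $G_A$ and $G_B$ be the inverses of $D_{AA}$ and $D_{BB}$, extended by zero. The real orthogonal projection $E$ onto $\mathcal K_A$ acts on the real and imaginary parts of $\xi$ by the projections

$$E_-=1-D^{1/2}G_BD^{1/2},\qquad E_+=D^{1/2}G_AD^{1/2},$$

respectively. Define

$$W=\tfrac12(E_++E_-),\qquad w_\lambda=\langle v_\lambda,Wv_\lambda\rangle=\tfrac12\big(1+G_A^\lambda-G_B^\lambda\big).$$

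Here $G_X^\lambda=\lambda\langle v_\lambda,G_Xv_\lambda\rangle$ is the lattice version of the transformed propagator of [12]. We have $0\le W\le1$ and $\sum_\lambda w_\lambda=|A|$, so the average weight is the subsystem fraction. Moreover,

$$|E\xi|^2+|E(i\xi)|^2=2\langle\xi,W\xi\rangle,\qquad\text{and hence}\qquad E\le2W.\tag{3}$$

**Standard inequalities.** We use subadditivity, the Araki–Lieb inequality, strong subadditivity, and monotonicity of the Holevo quantity under channels [24]. One mode with mean occupation $n$ has entropy at most $h(n)$.

On positive matrices, $\mathrm{Tr}\,h$ is monotone and satisfies $\mathrm{Tr}\,h(ZZ^\dagger)=\mathrm{Tr}\,h(Z^\dagger Z)$. It also obeys Rotfel'd's inequality $\mathrm{Tr}\,h(Y+Y')\le\mathrm{Tr}\,h(Y)+\mathrm{Tr}\,h(Y')$ [25]. Since $Y\le Y'+|Y-Y'|$ and $h$ is concave, positive $d\times d$ matrices satisfy

$$|\mathrm{Tr}\,h(Y)-\mathrm{Tr}\,h(Y')|\le d\,h\big(\|Y-Y'\|_1/d\big).\tag{4}$$

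All states below have finite energy, and therefore finite entropy.

## 3 A first step: replacing a single mode

### 3.1 Displacements and noisy entropies

Let $\rho_z=e^{iR(-iz)}\rho\,e^{-iR(-iz)}$ be the displacement of $\rho$ by $z$. Its characteristic function is $e^{2iz\cdot\xi}\chi_\rho(\xi)$. Let $\mathcal N_\Sigma\rho$ be the average of $\rho_z$ over a centered Gaussian $z$ with real covariance $\Sigma\ge0$. This multiplies $\chi_\rho$ by $e^{-2\xi\cdot\Sigma\xi}$, so

$$\rho^G=\mathcal N_{N/2}|0\rangle\langle0| .$$

We call any functional $F(\rho)=S\big((\mathcal N_\Sigma\rho)_A\big)$ a *noisy entropy*. The case $\Sigma=0$ is $S_A$. A displacement is a product of unitaries on $A$ and $B$, and its effect on $\rho_A$ depends only on $Ez$. Together with monotonicity of the Holevo quantity, this gives two properties.

**(F1)** $F(\rho)$ depends only on $\rho_A$, and $F(\rho_z)=F(\rho)$. For every $\Sigma$, the functional $F\circ\mathcal N_\Sigma=F\circ\mathcal N_{E\Sigma E}$ is again a noisy entropy.

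**(F2)** For every ensemble with average $\bar\rho=\int\rho_s\,p(ds)$,

$$0\le F(\bar\rho)-\int F(\rho_s)\,p(ds)\le S(\bar\rho)-\int S(\rho_s)\,p(ds).$$

The first lemma says that changing two modes changes $F$ by a bounded amount, however they are spread over $A$ and $B$.

**Lemma 1.** Let $X$ be the set of modes associated with a complex subspace of $\mathbb C^\Lambda$ of dimension at most two, and let $X'$ be the orthogonal modes. Suppose $\sigma$ and $\sigma'$ have the same marginal on $X'$, and each has mean occupation at most $n$ in $X$. Then every noisy entropy satisfies

$$|F(\sigma)-F(\sigma')|\le10\,h(n+1).$$

*Proof.* Let $\Pi_X$ project onto the subspace, and let $\mathcal N=\mathcal N_{\Pi_X/2}$. This channel measures $X$ in coherent states and prepares the outcome:

$$\mathcal N\sigma=\int|\alpha\rangle\langle\alpha|\otimes\sigma_\alpha\,p(d\alpha),\qquad\int\sigma_\alpha\,p(d\alpha)=\sigma_{X'} .$$

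It adds one quantum per mode on average. Hence $b=2h(n+1)$ bounds both $S(\sigma_X)$ and $S((\mathcal N\sigma)_X)$.

The Holevo quantity of the ensemble $\sigma_\alpha$ is also at most $b$. To see this, purify $\sigma$ with a reference system. The measurement prepares an ensemble on $X'$ and the reference whose average has entropy $S(\sigma_X)$, and discarding the reference cannot increase its Holevo quantity.

Put

$$\sigma^0=|0\rangle\langle0|_X\otimes\sigma_{X'},\qquad\bar F=\int F\big(|0\rangle\langle0|_X\otimes\sigma_\alpha\big)\,p(d\alpha).$$

Apply (F2) to the ensembles $\sigma_z$, $|0\rangle\langle0|\otimes\sigma_\alpha$ and $|\alpha\rangle\langle\alpha|\otimes\sigma_\alpha$, using (F1) to remove displacements. Since $S(\mathcal N\sigma)\le S(\sigma_{X'})+b$ and $S(\sigma)\ge S(\sigma_{X'})-b$, we obtain

$$0\le F(\mathcal N\sigma)-F(\sigma)\le2b,\qquad0\le F(\sigma^0)-\bar F\le b,\qquad0\le F(\mathcal N\sigma)-\bar F\le2b .$$

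Therefore $-3b\le F(\sigma)-F(\sigma^0)\le2b$. The same holds for $\sigma'$ with the same $\sigma^0$. ∎

### 3.2 The replacement estimate

**Lemma 2.** Let $\rho$ be a number state in which mode $\lambda$ has $m\ge1$ quanta and no mode has more. Let $\rho'$ be obtained by making this mode thermal with mean occupation $m$. There is an absolute constant $C$ such that every noisy entropy satisfies

$$|F(\rho')-F(\rho)|\le C\,m^4w_\lambda^2\log\frac{3m}{w_\lambda}.$$

*Proof.* Write $w=w_\lambda$, $u_1=Ev_\lambda$ and $u_2=E(iv_\lambda)$. By (3), $|u_1|^2+|u_2|^2=2w$. For $\xi\in\mathcal K_A$,

$$x:=|\langle v_\lambda,\xi\rangle|^2=(u_1\cdot\xi)^2+(u_2\cdot\xi)^2 .\tag{5}$$

If $w=0$, then $\rho_A=\rho'_A$, and we read the bound as zero. Assume $w>0$.

The functions $\mathcal L_m(x)$ and $e^{-mx}$ agree to first order in $x$. Appendix A gives real coefficients $\tau_n$ such that

$$\mathcal L_m(x)-e^{-mx}=x^2\sum_{n\ge0}\tau_n\mathcal L_n(x),\qquad\sum_n(1+n)^j|\tau_n|\le c_j\,m^{j+2}\quad(j=0,1,2,\dots),\tag{6}$$

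where $c_j$ depends only on $j$.

Let $\psi_n$ be the number state obtained from $\rho$ by setting the occupation of $\lambda$ to $n$. Put $Y_a=R(-iu_a)$ for $a=1,2$. Taking the commutator with $Y_a$ multiplies a characteristic function by $2u_a\cdot\xi$. By (2), (5) and (6), the self-adjoint operator

$$\Theta=\frac1{16}\sum_{a,b=1}^2\sum_n\tau_n\,\Big[Y_a,\big[Y_a,[Y_b,[Y_b,|\psi_n\rangle\langle\psi_n|]]\big]\Big]\tag{7}$$

satisfies

$$\Theta_A=\rho_A-\rho'_A .$$

Let $X$ be the modes of the complex span of $u_1$ and $u_2$. The characteristic function of $\Theta$ vanishes on the orthogonal complement of this span, so $\mathrm{Tr}_X\Theta=0$. Each $Y_a$ has size of order $\sqrt w$. Appendix B turns these two facts into a decomposition

$$\Theta=\delta\,(\sigma_+-\sigma_-),\qquad\delta=c\,m^4w^2,\tag{8}$$

where $c\ge1$ is absolute. The states $\sigma_\pm$ have the same marginal on $X'$, and their mean occupations in $X$ are at most $cm$.

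It follows that $(\rho+\delta\sigma_-)/(1+\delta)$ and $(\rho'+\delta\sigma_+)/(1+\delta)$ agree on $A$, and so have the same value of $F$. Apply the upper bound in (F2) to one mixture and the lower bound to the other. The Holevo quantity of either mixture is at most the binary entropy of $\delta/(1+\delta)$, which equals $h(\delta)/(1+\delta)$. This gives

$$|F(\rho')-F(\rho)|\le\delta\,|F(\sigma_+)-F(\sigma_-)|+h(\delta)\le10\,\delta\,h(cm+1)+h(\delta),$$

where the last step is Lemma 1. Finally, $h(\delta)\le\delta\,[1+\log(1+1/\delta)]$ and $\delta\ge w^2$, which proves the claim. ∎

## 4 General excited states

### 4.1 Arbitrarily many modes

Lemma 2 is inefficient for very large occupations. We remove such modes together, using the following bound.

**Lemma 3.** For a number state $\rho$ with covariance $\Gamma$, every noisy entropy satisfies

$$0\le F(\mathcal N_\Sigma\rho)-F(\rho)\le\mathrm{Tr}_{\mathbb R}\,h\big(\Gamma^{1/2}E\Sigma E\,\Gamma^{1/2}\big).$$

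*Proof.* The lower bound follows from (F1) and (F2).

For the upper bound, diagonalize the matrix on the right, with eigenvalues $s_j$. This gives a decomposition $E\Sigma E=\sum_ju_ju_j^T$ with $u_j\cdot\Gamma u_j=s_j$. Add the rank-one noises one at a time, absorbing the earlier ones into $F$ by (F1). By (F2) and purity of $\rho$, step $j$ costs at most $S(\mathcal N_{u_ju_j^T}\rho)$.

Put $Y=R(-iu_j)$. The state $\mathcal N_{u_ju_j^T}\rho$ has the purification

$$(2\pi)^{-1/4}e^{-t^2/4}\,e^{itY}|\mathbf m\rangle,\qquad t\in\mathbb R .$$

The auxiliary mode has annihilation operator $\partial_t+t/2$ and mean occupation $\langle Y^2\rangle=s_j$. Its entropy is therefore at most $h(s_j)$. Summing over $j$ proves the lemma. ∎

For an integer $M\ge0$, split $N=N_\le+N_>$ according to whether $m_\lambda\le M$ or $m_\lambda>M$. Define

$$\mathcal T_M=\mathrm{Tr}\,h\big(N_>^{1/2}WN_>^{1/2}\big)\le\sum_{m_\lambda>M}h(m_\lambda w_\lambda).$$

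The inequality follows from concavity of $h$.

**Theorem 1.** For every $D$, every region $A$, every eigenstate and every integer $M\ge0$,

$$0\le S_A^G-S_A\le C\sum_{1\le m_\lambda\le M}m_\lambda^4\,w_\lambda^2\log\frac{3m_\lambda}{w_\lambda}+10\,\mathcal T_M,\tag{9}$$

where $C$ is the absolute constant of Lemma 2.

*Proof.* The left inequality is Gaussian maximality. Let $\mathbf m^\le$ be $\mathbf m$ with all occupations above $M$ set to zero.

*Step 1: the modes with $m_\lambda\le M$.* List the excited modes of $\mathbf m^\le$ as $\lambda_1,\dots,\lambda_K$, in order of decreasing occupation. Let $\rho_j$ be the number state obtained from $\mathbf m^\le$ by emptying the first $j-1$ of them. Let $F_j$ be the noisy entropy with

$$\Sigma_j=\tfrac12\sum_{i<j}m_{\lambda_i}|v_{\lambda_i}\rangle\langle v_{\lambda_i}| .$$

Then $F_j(\rho_j)$ is the entropy on $A$ after the first $j-1$ modes have been made thermal. In particular,

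$$F_1(\rho_1)=S_A(\mathbf m^\le),\qquad F_{K+1}(\rho_{K+1})=S_A^G(\mathbf m^\le).$$

Mode $\lambda_j$ has the largest occupation in $\rho_j$, and making it thermal gives a state $\rho_j'$ with $F_j(\rho'_j)=F_{j+1}(\rho_{j+1})$. Applying Lemma 2 at each step bounds $S_A^G(\mathbf m^\le)-S_A(\mathbf m^\le)$ by the sum in (9).

*Step 2: the remaining modes in the Gaussian state.* By (3) and $h(2x)\le2h(x)$,

$$\mathrm{Tr}_{\mathbb R}\,h(\tfrac12EN_>E)\le2\mathcal T_M,\qquad\mathrm{Tr}_{\mathbb R}\,h(EN_>E)\le4\mathcal T_M.\tag{10}$$

Apply Lemma 3 to the ground state with $\Sigma=N_>/2$, absorbing $\mathcal N_{N_\le/2}$ into $F$. This gives

$$S_A^G(\mathbf m)-S_A^G(\mathbf m^\le)\le2\mathcal T_M .$$

*Step 3: the remaining modes in the eigenstate.* Let $\Pi$ project onto the modes with $m_\lambda>M$. The channel $\mathcal N_{\Pi/2}$ turns these modes into a mixture of coherent states. Hence $\mathcal N_{\Pi/2}|\mathbf m\rangle\langle\mathbf m|$ is a mixture of displaced copies of $|\mathbf m^\le\rangle$, and its entropy on $A$ is at least $S_A(\mathbf m^\le)$. Lemma 3 gives

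$$S_A(\mathbf m^\le)-S_A(\mathbf m)\le\mathrm{Tr}_{\mathbb R}\,h\big(\tfrac12\Pi E\,\Gamma E\,\Pi\big).$$

Now $\frac12\Gamma\le(M+\frac12)+N_>$ and $(M+\frac12)\Pi\le N_>$. By Rotfel'd's inequality, the right side is at most

$$\mathrm{Tr}_{\mathbb R}\,h\big((M+\tfrac12)E\Pi E\big)+\mathrm{Tr}_{\mathbb R}\,h\big(\Pi EN_>E\,\Pi\big)\le2\,\mathrm{Tr}_{\mathbb R}\,h(EN_>E)\le8\mathcal T_M .$$

Adding the three steps proves (9). ∎

Taking $M=\max_\lambda m_\lambda$ gives (1).

The power $w_\lambda^2$ cannot be improved in this generality. Let $D$ consist of two identical uncoupled blocks on $A$ and $B$. For each of $K$ pairs of corresponding eigenvectors, put one quantum in $\sqrt w\,v_A+\sqrt{1-w}\,v_B$. Then

$$S_A^G-S_A=K\big[(1+w)\log(1+w)+(1-w)\log(1-w)\big]\ge Kw^2 .$$

Both entropies in (9) contain the divergent ground state contribution. The next result shows that the error is also small compared with the excess entropy.

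**Corollary 1.** Suppose every excited mode has $m_\lambda\le M$ and $w_\lambda\le w$, where $M\ge1$ and $0<w\le1$. Put $\Delta^G=S_A^G-S_{GS}$. Then

$$\frac{\log(1+M)}{M}\sum_\lambda m_\lambda w_\lambda\le\Delta^G\le2\sum_\lambda h(m_\lambda w_\lambda),\tag{11}$$

and, with an absolute constant $C'$,

$$\Big(1-C'M^4w\log\frac{3M}{w}\Big)\Delta^G\le S_A-S_{GS}\le\Delta^G.\tag{12}$$

*Proof.* The upper bound in (11) is Step 2 above with threshold zero.

For the lower bound, note that $\Delta^G$ is the Holevo quantity on $A$ of the displaced ground states, where $z$ has covariance $N/2$. Measure all modes in coherent states and keep the projection of the outcome under $E$. Its law depends only on the state of $A$, so this is a measurement on $A$. The result is $Ez$ plus independent Gaussian noise of covariance $E/2$. Holevo's bound gives

$$\Delta^G\ge\tfrac12\mathrm{Tr}_{\mathbb R}\log(1+ENE)\ge\frac{\log(1+M)}{2M}\,\mathrm{Tr}_{\mathbb R}(ENE).$$

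By (3), $\mathrm{Tr}_{\mathbb R}(ENE)=2\sum_\lambda m_\lambda w_\lambda$, which proves (11).

The error in (1) is at most $CM^3w\log(3M/w)\sum_\lambda m_\lambda w_\lambda$. Combining this with (11) gives (12). ∎

No constant here depends on the lattice spacing. For small weights, the Gaussian formula thus gives the excess entropy with a small relative error, uniformly in the cutoff and in the number of excited modes.

### 4.2 Square geometry at finite energy density

Let $\Lambda$ be the $L\times L$ square lattice, $V=L^2$, and let $D$ be the nearest-neighbor Laplacian. We allow Dirichlet boundary conditions with sine modes, or antiperiodic boundary conditions with plane waves. We call the second case the torus. In both cases,

$$|v_\lambda(x)|^2\le4/V,\qquad\#\{\lambda\le t\}\le c\,tV\quad\text{for all }t>0.\tag{13}$$

The density of states converges to the law $\nu$ of $4-2\cos k_1-2\cos k_2$ for uniformly distributed $k$.

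Let $P$ be multiplication by the indicator of $A$, and let $\partial A$ be the sites of $A$ with a neighbor in $B$. A sequence of regions is *macroscopic with fraction $f$* if $|A|/V\to f>0$ and $|\partial A|=O(L)$.

A sequence of eigenstates is *regular* if $\sum_\lambda\lambda m_\lambda=O(V)$ and the empirical distribution of the pairs $(\lambda,m_\lambda)$ converges weakly to a probability measure $\mu$ on $[0,8]\times\mathbb N_0$. Every sequence of bounded energy density has a regular subsequence. Indeed, for any $t>0$ the fraction of modes with $m_\lambda>M$ is at most $ct+O(1/(tM))$, which gives tightness.

Define

$$\varepsilon_M=\int_{m>M}\lambda m\,d\mu,\qquad\zeta(t)=-\log(1-e^{-t}),\qquad s(\varepsilon)=\inf_{t>0}\Big[t\varepsilon+\int\zeta(t\lambda)\,d\nu\Big].$$

The function $s$ is the equilibrium entropy density at energy density $g\varepsilon$. The energy bound gives $\int\lambda m\,d\mu<\infty$, so $\varepsilon_M\to0$ as $M\to\infty$. Also $s(\varepsilon)\to s(0)=0$ as $\varepsilon\to0$.

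The following single-particle estimates are proved in Appendix C.

**Lemma 4.** For regular eigenstates, macroscopic regions and fixed $M\ge0$:

(a) $\|W-P\|_1=o(V)$.

(b) $S_A^G=\mathrm{Tr}\,h(PNP)+o(V)$ and $\mathcal T_M=\mathrm{Tr}\,h(PN_>P)+o(V)$.

(c) $\mathrm{Tr}\,h(PN_>P)\le4s(\varepsilon_M)|A|+o(V)$.

**Theorem 2.** For every regular sequence of eigenstates and every macroscopic sequence of regions with fraction $f<1/4$,

$$-o(V)\le\mathrm{Tr}\,h(PNP)-S_A\le\eta_\mu(f)\,|A|+o(V),$$

where

$$\eta_\mu(f)=\inf_{M\ge1}\Big[16\,C\,M^4f\log\frac Mf+40\,s(\varepsilon_M)\Big].$$

The function $\eta_\mu(f)$ tends to zero as $f\to0$. For bounded occupations it is $O(f\log(1/f))$.

*Proof.* Fix $M$ and use Theorem 1. The function $w\mapsto w^2\log(3M/w)$ is increasing and Lipschitz on $[0,1]$. By Lemma 4(a), replacing $w_\lambda$ by $\langle v_\lambda,Pv_\lambda\rangle$ in the sum costs $o(V)$. By (13), the latter weights are at most $4|A|/V$. The sum in (9), including its constant, is therefore at most

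$$16\,C\,M^4f\log(M/f)\,|A|+o(V).$$

Parts (b) and (c) of Lemma 4 evaluate $S^G_A$ and bound $\mathcal T_M$. Optimizing over $M$ gives the inequality. To see that $\eta_\mu(f)\to0$, first take $M$ large and then $f$ small. ∎

For example, one quantum in every mode gives $S_A/|A|=2\log2-O(f\log(1/f))+o(1)$.

Now sample eigenstates with their Gibbs probabilities at inverse temperature $\beta$. The $m_\lambda$ are then independent geometric variables with means $\bar n(\lambda)=(e^{\beta g\lambda}-1)^{-1}$. The thermodynamic entropy density is $s_\beta=\int h(\bar n)\,d\nu$.

**Corollary 2.** For each $\beta>0$ there is a function $\eta_\beta(f)$, tending to zero as $f\to0$, with the following property. For any fixed macroscopic sequence of regions with fraction $f<1/4$, almost surely

$$\limsup_{L\to\infty}\Big|\frac{S_A}{|A|}-s_\beta\Big|\le\eta_\beta(f).$$

*Proof.* A quantity of variance $O(V)$ differs from its mean by $o(V)$ almost surely, by Chebyshev's inequality and the Borel–Cantelli lemma, since $\sum_LL^{-2}<\infty$. Apply this to the energy and to a countable convergence-determining family of bounded continuous functions of $(\lambda,m)$. It shows that the sequence is almost surely regular, with a deterministic $\mu$.

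Fix $M$ and put $n_M(\lambda)=\mathbb E\,[m_\lambda\mathbf 1_{m_\lambda\le M}]$. This function extends continuously to $[0,8]$. Let $Z=P\big(N_\le-n_M(D)\big)P$. Independence and (13) give

$$\mathbb E\|Z\|_2^2\le M^2V\Big(\frac{4|A|}V\Big)^2,\qquad\text{so}\qquad\mathbb E\|Z\|_1\le4M|A|\sqrt{|A|/V}.$$

Changing one occupation changes $\|Z\|_1$ by at most $M$, so its variance is $O(V)$ by the Efron–Stein inequality. By (4), almost surely

$$\big|\mathrm{Tr}\,h(PN_\le P)-\mathrm{Tr}\,h(Pn_M(D)P)\big|\le|A|\,h(4M\sqrt f)+o(V).$$

Next, $|A|^{-1}\mathrm{Tr}\,h(Pn_M(D)P)\to\int h(n_M)\,d\nu$. If $h$ and $n_M$ are replaced by polynomials, this holds because all but $O(L)$ diagonal entries equal their value on $\mathbb Z^2$. Uniform approximation gives the general case.

Rotfel'd's inequality and Lemma 4(c) control the difference between $N$ and $N_\le$. With Theorem 2, the limit superior in the statement is at most

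$$\eta_\mu(f)+4s(\varepsilon_M)+h(4M\sqrt f)+\int\big[h(\bar n)-h(n_M)\big]d\nu .$$

Let $\eta_\beta(f)$ be the infimum over $M$. Since $n_M\uparrow\bar n$ for $\lambda>0$, it tends to zero with $f$. ∎

### 4.3 Toroidal geometry and scars

Translation invariance extends the volume law to regions of any size. Let $\theta=\mu(m\ge1)$ be the limiting fraction of excited modes.

**Corollary 3.** Take a regular sequence of eigenstates on the torus, and any macroscopic sequence of regions with $0<f<1$.

- If $\theta=0$, then $S_A=o(V)$.
- If $\theta>0$, then $\liminf S_A/V>0$.

*Proof.* If $\theta=0$, then $\varepsilon_0=0$. Lemma 4(b,c) with $M=0$ gives $S_A\le S_A^G=o(V)$.

Suppose $\theta>0$, and let $\Pi$ project onto the excited modes. We have $N\ge\Pi$, and $h(x)\ge2x\log2$ on $[0,1]$. Plane waves have constant modulus, so any macroscopic region $A'$ with projector $P'$ satisfies

$$\mathrm{Tr}\,h(P'NP')\ge2\log2\;\mathrm{Tr}(P'\Pi)=2\theta\log2\,|A'|+o(V).$$

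Choose $0<f'<f(1-f)$ with $\eta_\mu(f')\le\theta\log2$. By Theorem 2, every macroscopic region of fraction $f'$ has

$$S_{A'}\ge\theta f'V\log2-o(V).\tag{14}$$

Consider $|A\setminus(A+y)|$ as a function of the lattice translation $y$. It vanishes at $y=0$, changes by at most $|\partial A|$ under a unit step, and has average $|A|(1-|A|/V)$. Hence some $y$ makes $A'=A\setminus(A+y)$ have size $f'V+O(L)$. Its boundary is $O(L)$, so (14) applies.

The eigenstate is invariant, up to a phase, under translation combined with on-site sign changes at the antiperiodic seams. Thus $S_{A+y}=S_A$. Strong subadditivity, in the form of weak monotonicity, gives

$$2S_A=S_A+S_{A+y}\ge S_{A\setminus(A+y)}+S_{(A+y)\setminus A}\ge S_{A'} .$$

Together with (14), this proves the claim. ∎

The highly excited states of [12] put all their quanta in one mode, so they have $\theta=0$. The upper bound in (11) limits their excess entropy to $2h(m)$, in line with the logarithm found there. They are not the only states of this kind. Among regular sequences on the torus, the volume law fails precisely for the generalized condensates, in which the quanta occupy $o(V)$ modes.

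## 5 Discussion

We have shown that the entanglement entropy of a number eigenstate of the QLM is determined by its covariance matrix whenever the excited modes have small weight in the subsystem. The error bound is uniform in the cutoff and in the number of modes. This reaches finite energy density, where the area law for finitely many excitations gives way to a volume law with a computable coefficient.

The results address the questions raised in [12]. Almost every thermal eigenstate has the thermal entropy density in extensive subsystems of small fraction. On the torus, the number states with sub-volume entanglement are classified by their occupations. Since the model is free, a non-thermal occupation pattern can have a volume law with a non-thermal coefficient, which Theorem 2 also gives.

Several problems remain. We have not determined the coefficient of the volume law at a fixed fraction. The Gaussian formula cannot hold for all fractions, because it does not respect $S_A=S_B$. We do not know whether the logarithm or the factor $m_\lambda^4$ in (1) is necessary. Finally, we treated a non-compact field and number states in a chosen eigenbasis. Winding sectors and general superpositions within degenerate energy levels require further work.

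## A The Laguerre remainder

We prove (6). Summing the three-term recurrence for Laguerre polynomials gives

$$(i+1)\big(\mathcal L_{i+1}(x)-\mathcal L_i(x)\big)=-x\sum_{n\le i}\mathcal L_n(x).$$

For a sequence $r$ with all absolute moments finite, define

$$(\mathcal Gr)_n=\sum_{l>n}r_l\sum_{i=n}^{l-1}\frac1{i+1}.$$

Telescoping the recurrence and exchanging sums yields

$$\sum_lr_l\mathcal L_l(x)=\sum_lr_l-x\sum_n(\mathcal Gr)_n\mathcal L_n(x),\qquad\sum_n(\mathcal Gr)_n=\sum_ll\,r_l .\tag{15}$$

These series converge absolutely for $x\ge0$, since $|\mathcal L_n(x)|\le e^{x/2}$. Also,

$$\sum_n(1+n)^j|(\mathcal Gr)_n|\le\sum_l|r_l|\sum_{i<l}\frac1{i+1}\sum_{n\le i}(1+n)^j\le\sum_l(1+l)^{j+1}|r_l| .\tag{16}$$

Take $r_l=\delta_{lm}-m^l/(m+1)^{l+1}$. The Laguerre generating function gives

$$\sum_lr_l\mathcal L_l(x)=\mathcal L_m(x)-e^{-mx}.$$

Both $\sum_lr_l$ and $\sum_ll\,r_l$ vanish. Applying (15) twice proves the identity in (6) with $\tau=\mathcal G^2r$. Applying (16) twice proves the bound, because the geometric law of mean $m\ge1$ has $j$-th moment $O(m^j)$.

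## B Decomposing the fourth-order term

We prove (8). Constants in this appendix are absolute, apart from their indicated indices.

Let $\psi$ be a number state with all occupations at most $k$, where $k\ge1$. Let $\tilde a=\sum_\lambda d_\lambda a_\lambda$, with $\sum_\lambda|d_\lambda|^2=1$, be the annihilation operator of any mode. The terms in the multinomial expansion of $\tilde a^j\psi$ are orthogonal, so

$$\|\tilde a^j\psi\|^2\le k^j\sum_{|\alpha|=j}\binom j\alpha^2\prod_\lambda|d_\lambda|^{2\alpha_\lambda}\le j!\,k^j .$$

Let $\hat n$ be one plus the number operator of $X$. Since $X$ has at most two modes, these factorial moments give

$$\langle\psi|\hat n^j|\psi\rangle\le c_jk^j .$$

The operators $Y_a$ act on $X$, and $|u_a|^2\le2w$. The usual bounds on ladder operators therefore give

$$\|\hat n^{s/2}Y_a\varphi\|\le c_s\sqrt w\,\|\hat n^{(s+1)/2}\varphi\| .$$

For each $n$, expanding (7) produces 64 terms of the form $\pm\frac1{16}\tau_n|\varphi\rangle\langle\varphi'|$. Here $\varphi$ is obtained by applying $j$ of the $Y_a$ to $\psi_n$, and $\varphi'$ by applying $4-j$ of them. All occupations of $\psi_n$ are at most $k=m+n$.

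Multiply $\varphi$ by $(wk)^{1-j/2}$ and divide $\varphi'$ by the same number. The rank-one term is unchanged, and now

$$\|\hat n^{s/2}\varphi\|,\ \|\hat n^{s/2}\varphi'\|\le c\,w\,k^{1+s/2}\qquad(s=0,1).$$

Since $\Theta$ is self-adjoint, we may replace each term by its self-adjoint part and use

$$\tfrac12\big(|\varphi\rangle\langle\varphi'|+|\varphi'\rangle\langle\varphi|\big)=\tfrac14|\varphi+\varphi'\rangle\langle\varphi+\varphi'|-\tfrac14|\varphi-\varphi'\rangle\langle\varphi-\varphi'| .$$

Collecting signs gives $\Theta=\Theta_+-\Theta_-$ with $\Theta_\pm\ge0$. By (6),

$$\mathrm{Tr}\,\hat n^s\Theta_\pm\le c\,w^2\sum_n|\tau_n|(m+n)^{2+s}\le c'\,w^2m^{4+s}\qquad(s=0,1),$$

where we may take $c'\ge1$. The moment bounds in (6) also show that $\Theta_\pm$ have finite total energy.

Because $\mathrm{Tr}_X\Theta=0$, the operators $\Theta_\pm$ have equal marginals on $X'$, and hence equal traces. Add the same nonnegative multiple of the ground state to both, so that each has trace $\delta=c'w^2m^4$. Dividing by $\delta$ gives the states $\sigma_\pm$. Their mean occupation in $X$ is at most $m$, which proves (8).

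## C Single-particle estimates

We prove Lemma 4. We use the elementary inequality

$$h(x)\le bx+\zeta(b)\qquad(x\ge0,\ b>0).\tag{17}$$

By (13), the averages $V^{-1}\sum_\lambda\zeta(t\lambda)^2$ are bounded for fixed $t>0$. Consequently $V^{-1}\sum_\lambda\zeta(t\lambda)\to\int\zeta(t\lambda)\,d\nu$.

**Very large occupations.** Apply (17) with $b=t\lambda$, followed by the Cauchy–Schwarz inequality:

$$\frac1V\sum_{m_\lambda>M_0}h(m_\lambda)\le\frac tV\sum_\lambda\lambda m_\lambda+\Big(\frac{\#\{m_\lambda>M_0\}}V\Big)^{1/2}\Big(\frac1V\sum_\lambda\zeta(t\lambda)^2\Big)^{1/2}.$$

Letting $L\to\infty$, then $M_0\to\infty$, then $t\to0$, we obtain

$$\lim_{M_0\to\infty}\limsup_{L\to\infty}\frac1V\sum_{m_\lambda>M_0}h(m_\lambda)=0.\tag{18}$$

For $0\le Y\le1$, deleting these modes changes $\mathrm{Tr}\,h(N^{1/2}YN^{1/2})$ by at most the sum in (18), by Rotfel'd's inequality. After the deletion $\|N\|\le M_0$, and (4) applies. Therefore, for $0\le Y,Y'\le1$,

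$$\|Y-Y'\|_1=o(V)\quad\Longrightarrow\quad\mathrm{Tr}\,h(N^{1/2}YN^{1/2})=\mathrm{Tr}\,h(N^{1/2}Y'N^{1/2})+o(V).\tag{19}$$

The same holds with $N_>$ in place of $N$.

**Proof of (a).** The commutator $[D,P]$ has rank at most $2|\partial A|$. Polynomial approximation gives $\|[D^{1/2},P]\|_2^2=o(V)$.

For $t>0$, the range of $D^{1/2}P(D+t)^{-1/2}$ lies in the range of $E_+$. Comparing this operator with $P$ gives

$$\|(1-E_+)P\|_2\le t^{-1/2}\|[D^{1/2},P]\|_2+\big\|D^{1/2}(D+t)^{-1/2}-1\big\|_2 .$$

Divide by $\sqrt V$, let $L\to\infty$, and then let $t\to0$. The right side vanishes because $\nu$ has no atom at zero. The projections $E_+$ and $P$ have equal rank, so

$$\|E_+-P\|_2^2=2\|(1-E_+)P\|_2^2=o(V).$$

Hence $\|E_+-P\|_1=o(V)$.

Put $A^\circ=A\setminus\partial A$, and let $Q$ project onto $D^{1/2}\mathbb C^{A^\circ}$. Clearly $Q\le E_+$. Also $Q\le E_-$, since $D\,\mathbb C^{A^\circ}\subset\mathbb C^A$. Both differences have rank $|\partial A|$. Thus $\|Q-P\|_1$ and $\|W-P\|_1$ are $o(V)$.

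**Proof of (b).** The statement about $\mathcal T_M$ follows from (a) and (19).

The range of $Q$ is a complex subspace contained in $\mathcal K_A$. It therefore defines a subsystem of $A$, on which $\rho^G$ has one-body density matrix $QNQ$ and entropy $\mathrm{Tr}\,h(QNQ)$. The rest of $A$ consists of $|\partial A|$ modes.

The ground state is pure on the subsystem defined by $Q$. Its symplectic eigenvalues on the rest are consequently among those on $A$, which are at most $\frac12(\|D\|\,\|D^{-1}\|)^{1/2}=O(L)$.

By (13) and the energy bound, $\max_\lambda m_\lambda=O(V^2)$. The covariance of $\rho^G$ is thus at most $O(V^2)$ times that of the ground state. Gaussian entropy is monotone in the covariance, so the remaining modes have entropy $O(|\partial A|\log L)$. Subadditivity and the Araki–Lieb inequality give

$$S_A^G=\mathrm{Tr}\,h(QNQ)+O(L\log L).$$

Equation (19) replaces $Q$ by $P$.

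**Proof of (c).** Let $N'$ contain the occupations with $M<m_\lambda\le M_0$. In an eigenbasis of $D_{AA}$, concavity of $h$ and (17) give

$$\mathrm{Tr}\,h(PN'P)\le t\,\mathrm{Tr}(PDPN')+\mathrm{Tr}\,\zeta(tD_{AA}).$$

The first trace differs from $\mathrm{Tr}(PDN')$ by $O(M_0|\partial A|)$. Since $\zeta$ is convex, Jensen's inequality bounds the second by $\mathrm{Tr}\,P\zeta(tD)$. Using $\langle v_\lambda,Pv_\lambda\rangle\le4|A|/V$ in both terms, we find

$$\limsup_{L\to\infty}\frac{\mathrm{Tr}\,h(PN'P)}{|A|}\le4\Big[t\varepsilon_M+\int\zeta(t\lambda)\,d\nu\Big].$$

Let $M_0\to\infty$ using (18), and optimize over $t$. ∎
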